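\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}

\title{\textbf{Optimal submodule codes of arbitrary minimum distance}}
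\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the cardinality of submodule codes of any constant length and any minimum distance over a finite chain ring with residue field $\F_q$. We construct codes that meet the bound up to a factor $1+O(1/q)$ whenever the ring has prime characteristic or the packets are long enough. Over local quotients of a fixed ring of integers we obtain the correct order of magnitude for all parameters. The constructions use optimal matrix codes, which we show do not always exist over $\Z_4$. For every finite principal ideal ring, we also determine the asymptotic size of the largest codes as the packet length grows.
\end{abstract}

\section*{Introduction and motivation}

A network whose relays operate by compute-and-forward \cite{NG} acts on packets as a matrix channel $Y=AX+Z$ over a finite principal ideal ring (PIR) $R$, see \cite{FSK}. Gorla and Ravagnani \cite{GR} proposed to correct errors on this channel by using submodules of $R^n$ as codewords, with the distance
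$$d(M,N)=\lambda(M)+\lambda(N)-2\lambda(M\cap N),$$
where $\lambda$ denotes length. The basic problem is then to find $A_R(n,k,2\delta)$, the largest cardinality of a set of submodules of $R^n$ of length $k$ at pairwise distance at least $2\delta$.

Over a field, the problem is solved asymptotically by lifting rank-metric codes \cite{KK,SKK}. Over a finite chain ring with residue field $\F_q$, the bounds and the partial spreads of \cite[Sections 4 and 5.1]{GR} solve it for $q\to\infty$ in the extreme case $\delta=k$. General bounds for codes in modular lattices appear in \cite{KS}, and submodule codes for a different distance are studied in \cite{Sta}. The rank-metric codes over rings of \cite{KM} are linear and count generators rather than length, so they do not give optimal codes here (Remark~\ref{nonlinear}). We are not aware of matching bounds and constructions for general $\delta$ over any chain ring which is not a field.

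In this paper we treat all distances. Let $R$ be a finite chain ring of length $e$. By duality one may assume $k\le ne/2$. Write
\begin{equation}\label{par}
t=k-\delta+1,\qquad k=e(h-1)+s\quad\mbox{with } 1\le s\le e.
\end{equation}
Then $n\ge 2h-1$, and we let
\begin{equation}\label{defE}
E=\begin{cases} t(n-h+1)-\min\{t,sh\} & \mbox{if } n\ge 2h,\\ h\cdot\max\{t-s,0\} & \mbox{if } n=2h-1.\end{cases}
\end{equation}
Our main result, Theorem~\ref{main}, states that
$$q^E\le A_R(n,k,2\delta)\le (1+\gamma/q)\,q^E,$$
where $\gamma$ is an absolute constant. The upper bound always holds, and it can improve both general bounds of \cite{GR} by a power of $q$. The lower bound holds for all parameters if $R$ has prime characteristic. Over an arbitrary chain ring it holds if $\delta=k$, which is the case of \cite{GR}, and for every $\delta$ once $n$ exceeds an explicit threshold. For the local quotients of $\Z$, $\Z[i]$ and $\Z[\omega]$, which are the chain rings used in compute-and-forward, it holds for all parameters up to a factor depending only on $n$.

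The lower bounds come from sets of $h\times m$ matrices whose pairwise differences have kernels of length less than $t$. Such a set has at most $q^{mt}$ elements. We attain this bound for all $m\ge h$ in prime characteristic, and for all large $m$ over any chain ring. In analogy with rank-metric codes, one would expect it to be attained for all $m\ge h$ over any chain ring. We prove that this is false over $\Z_4$.

Finally, for an arbitrary finite PIR and arbitrary $k$ and $\delta$, we find the asymptotic value of $A_R(n,k,2\delta)$ for $n\to\infty$, including the leading constant. In this regime the result closes a gap of a factor about $2$ left in \cite{GR} for the ring $\Z_p[i]$.

Section~\ref{secprel} collects the facts on modules that we need, and Section~\ref{secbound} contains the upper bound. In Section~\ref{secconstr} we give the constructions and prove the main theorem. Section~\ref{secZ4} presents the obstruction over $\Z_4$, and Section~\ref{secprod} deals with products of rings.

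\section{Algebraic preliminaries}\label{secprel}

Until Section~\ref{secprod}, $R$ is a finite commutative chain ring of length $e$, with maximal ideal $(\pi)$ and residue field $\F_q$ of characteristic $p$. A bar denotes reduction modulo $\pi$, and vectors are rows. We use the following standard facts (see e.g. \cite{McD}).

If $R$ has characteristic $p$, then $R\cong\F_q[z]/(z^e)$. A module $T$ of length $t$ has $q^t$ elements, has submodules of every smaller length, and satisfies $|\Hom(T,R^m)|=q^{mt}$. By the Smith normal form, every submodule of $R^h$ can be written as
\begin{equation}\label{smith}
T=\bigoplus_{i=1}^h R\,\pi^{e-t_i}w_i,\qquad 0\le t_i\le e,\qquad \sum_i t_i=\lambda(T),
\end{equation}
for some basis $w_1,\ldots,w_h$ of $R^h$. Orthogonal complements in $R^n$ satisfy $\lambda(M^\perp)=ne-\lambda(M)$ and $(M+N)^\perp=M^\perp\cap N^\perp$. Hence $M\mapsto M^\perp$ preserves the distance and exchanges the lengths $k$ and $ne-k$.

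\begin{notation}
We always assume $1\le\delta\le k$, and define $t,h,s$ by (\ref{par}). Two submodules of length $k$ have distance at least $2\delta$ if and only if their intersection has length less than $t$. We allow codes with a single codeword.
\end{notation}

\begin{definition}
Let $M[\pi^i]=\{v\in M : \pi^iv=0\}$. The \textbf{type} of $M$ is $(\mu_1,\ldots,\mu_e)$, where $\mu_i=\dim_{\F_q}M[\pi^i]/M[\pi^{i-1}]$. We denote by $\inj(T,M)$ the number of injective homomorphisms $T\to M$.
\end{definition}

The types are exactly the non-increasing sequences of $e$ non-negative integers, and $\lambda(M)=\sum_i\mu_i$. Let $\kappa=\prod_{j\ge1}(1-q^{-j})$, so that $\kappa^{-1}=1+O(1/q)$. The next lemma is a form of the classical count of subgroups of a finite abelian $p$-group.

\begin{lemma}\label{leminj}
Let $T$ and $M$ have types $\tau$ and $\mu$, with $\tau_i\le\mu_i$ for all $i$. Let $\nu=|\{\mu_i : \tau_i>0\}|$. Then
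$$\inj(T,M)\ge\kappa^{\nu}q^{\sum_i\tau_i\mu_i}.$$
\end{lemma}

\begin{proof}
Write $T=\bigoplus_j R/(\pi^{t_j})$ with $t_1\ge t_2\ge\ldots\ge1$, so that $\tau_i=|\{j : t_j\ge i\}|$. A homomorphism $T\to M$ is a choice of elements $v_j\in M[\pi^{t_j}]$, and there are $q^{\sum_i\tau_i\mu_i}$ choices. It is injective if and only if the elements $\pi^{t_j-1}v_j$ are linearly independent in $M[\pi]$. For uniformly random $v_j$, the element $\pi^{t_j-1}v_j$ is uniform in $\pi^{t_j-1}M\cap M[\pi]$. These spaces increase with $j$ and have dimension $\mu_{t_j}\ge\tau_{t_j}\ge j$. So the proportion of injective homomorphisms is $\prod_j(1-q^{j-1-\mu_{t_j}})$. The factors with a given value of $\mu_{t_j}$ are distinct factors of $\kappa$.
\end{proof}

\begin{lemma}\label{lemcount}
$R^h$ has at most $q^{ht}$ submodules of length $t$.
\end{lemma}

\begin{proof}
Such a submodule is reached from $0$ in $t$ steps, each of which selects a simple submodule of a quotient $Q$ of $R^h$. Since $\dim Q[\pi]\le h$, each step allows at most $q^h$ choices.
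\end{proof}

\section{Bounds}\label{secbound}

We refine the packing argument of \cite[Section 4]{GR} by counting, inside each codeword, only the submodules of one type, which depends on the codeword. All implied constants in this section are absolute.

\begin{proposition}\label{packing}
Let $k\le ne$ and $E_0=t(n-h+1)-\min\{t,sh\}$. Then $A_R(n,k,2\delta)\le(1+O(1/q))\,q^{E_0}$.
\end{proposition}

\begin{proof}
Let $\mC$ be a code with these parameters. No submodule of length $t$ lies in two codewords. Therefore every module $T$ of length $t$ satisfies
\begin{equation}\label{pack}
\sum_{M\in\mC}\inj(T,M)\le\inj(T,R^n)\le q^{nt}.
\end{equation}

Let $M\in\mC$ have type $\mu$. Let $a$ be the least index with $\mu_1+\ldots+\mu_a\ge t$, and let
$$\tau=(\mu_1,\ldots,\mu_{a-1},\,t-\mu_1-\ldots-\mu_{a-1},\,0,\ldots,0).$$
Put $x_i=\mu_i-h+1$ for $1\le i\le e$. The $x_i$ are non-increasing and have sum $s$. Put also
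$$\varepsilon=\sum_i\tau_ix_i-\min\{t,sh\},\qquad\mbox{so that}\qquad nt-\sum_i\tau_i\mu_i=E_0-\varepsilon.$$
By (\ref{pack}) and Lemma~\ref{leminj}, the number of codewords whose type begins with $\mu_1,\ldots,\mu_a$ is at most $\kappa^{-\nu}q^{E_0-\varepsilon}$, where $\nu=|\{\mu_1,\ldots,\mu_a\}|$. We sum this estimate over two kinds of codewords. For a multiset $\xi$, let $\nu(\xi)$ be the number of its distinct elements.

\emph{First kind: $x_a\ge1$.} Let $\xi$ be the multiset of the $x_i\ge2$ with $i\le a$. The other $x_i$ with $i\le a$ are equal to $1$. Hence $\xi$ determines $a$ and $\mu_1,\ldots,\mu_a$, and $\nu\le1+\nu(\xi)$. Since $\sum_i\tau_ix_i=t+\sum_{i\le a}\tau_i(x_i-1)$, we have
$$\varepsilon\ge\max\{t-sh,0\}+\sum_{v\in\xi}(v-1).$$
Summing over all $\xi$, there are at most $\kappa^{-1}P_1\,q^{E_0-\max\{t-sh,0\}}$ codewords of the first kind, where
$$P_1=\prod_{v\ge2}\Big(1+\frac{\kappa^{-1}}{q^{v-1}-1}\Big)=1+O(1/q).$$

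\emph{Second kind: $x_a\le0$.} Now let $\xi$ be the multiset of all the $x_i\notin\{0,1\}$. It determines $\mu$, because $\sum_ix_i=s$, and $\nu\le2+\nu(\xi)$. If $\tau_i<\mu_i$, then $i\ge a$ and $x_i\le0$. Therefore
$$\sum_i\tau_ix_i\ge\sum_i\mu_ix_i=(h-1)s+\sum_ix_i^2=sh+\sum_{v\in\xi}v(v-1),$$
and $\varepsilon\ge\sum_{v\in\xi}v(v-1)$. So there are at most $\kappa^{-2}P_2\,q^{E_0}$ codewords of the second kind, where
$$P_2=\prod_{v\in\Z\setminus\{0,1\}}\Big(1+\frac{\kappa^{-1}}{q^{v(v-1)}-1}\Big)=1+O(1/q^2).$$
If $\xi$ is empty, then $\mu_1=\ldots=\mu_s=h$ and $a>s$, which forces $t>sh$. Thus for $t\le sh$ we may replace $P_2$ by $P_2-1$.

Altogether, $|\mC|/q^{E_0}$ is at most $\kappa^{-1}P_1+\kappa^{-2}(P_2-1)$ if $t\le sh$, and at most $q^{-1}\kappa^{-1}P_1+\kappa^{-2}P_2$ if $t>sh$. Both quantities are $1+O(1/q)$.
\end{proof}

\begin{theorem}\label{upper}
There is an absolute constant $\gamma$ such that $A_R(n,k,2\delta)\le(1+\gamma/q)\,q^E$ whenever $k\le ne/2$, with $E$ as in (\ref{defE}).
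\end{theorem}

\begin{proof}
We have $E=E_0$ unless $n=2h-1$ and $t<sh$, so assume that we are in this case. A codeword $M$ of type $\mu$ satisfies $\mu_1+\ldots+\mu_s\ge sh$. This is clear if $\mu_s\ge h$, and otherwise it follows from $\mu_{s+1}+\ldots+\mu_e\le(e-s)(h-1)$. Hence we can choose a submodule $M'\subseteq M[\pi^s]$ of length $sh$.

Identify $R^n[\pi^s]$ with $(R/(\pi^s))^n$, and take orthogonal complements there. Each $M'^\perp$ has length $s(h-1)$. For distinct codewords $M,N$ we have
$$\lambda(M'^\perp\cap N'^\perp)=sn-\lambda(M'+N')=\lambda(M'\cap N')-s<t-s.$$
If $t\le s$, there can be only one codeword. Otherwise $1\le t-s<s(h-1)$, and we apply Proposition~\ref{packing} to the modules $M'^\perp$ over $R/(\pi^s)$, with $(s,h-1,s,t-s)$ in place of $(e,h,s,t)$. The resulting exponent is $(t-s)(h+1)-(t-s)=E$.
\end{proof}

\begin{example}
Let $e=2$, $k=3$, $\delta=2$ and $n\ge4$. Then $E=2n-4$. The Singleton-like bound of \cite{GR} is the number of submodules of length $2$ of $R^{n-1}\times(\pi)$. The packing bound of \cite{GR} is at least the number of submodules of length $2$ of $R^n$, divided by $q+1$. Counting only the cyclic submodules shows that both bounds are at least $q^{2n-3}$.
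\end{example}

\section{Constructions}\label{secconstr}

We first reduce the problem to one about matrices. We then give three constructions of matrix codes, and combine them with Theorem~\ref{upper}.

\subsection{Matrix codes and their liftings}

For $X\in R^{h\times m}$ let $\ker X=\{w\in R^h : wX=0\}$.

\begin{definition}
Let $1\le t\le eh$. A set $\mA\subseteq R^{h\times m}$ is a \textbf{$t$-code} if $\lambda(\ker(X-Y))<t$ for all distinct $X,Y\in\mA$. It is \textbf{optimal} if $|\mA|=q^{mt}$.
\end{definition}

Equivalently, for every submodule $T\subseteq R^h$ of length $t$, restriction to $T$ is an injective map $\mA\to\Hom(T,R^m)$. In particular $|\mA|\le q^{mt}$. Over a field and for $m\ge h$, the optimal $t$-codes are the maximum rank distance codes of \cite{Del,Gab}.

\begin{remark}\label{nonlinear}
A nonzero submodule of $R^{h\times m}$ contains a nonzero matrix killed by $\pi$, and the kernel of that matrix contains $\pi R^h$. So for $t\le(e-1)h$ no nonzero $t$-code is $R$-linear.
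\end{remark}

The next result adapts the lifting of \cite{SKK} to codewords that need not be free.

\begin{proposition}\label{lift}
Let $k\le ne/2$ and $0<c\le1$. Assume that $R^{h\times m}$ contains a $t$-code of cardinality at least $cq^{mt}$, for each $m\in\{n-h,n-h+1\}$ with $m\ge h$. Then $A_R(n,k,2\delta)\ge cq^E$.
\end{proposition}

\begin{proof}
Take the code for $m=n-h+1$. At least $cq^{mt-sh}$ of its elements have the same last column modulo $\pi^s$. After a translation, these are of the form $X=(X'\mid x)$ with $x\equiv0\bmod\pi^s$. The module $\{(w,wX') : w\in R^h,\ wx=0\}\subseteq R^n$ has length at least $eh-(e-s)=k$. Let $M_X$ be a submodule of it of length $k$. Projection on the first $h$ coordinates embeds $M_X\cap M_Y$ in $\ker(X-Y)$. Hence
$$A_R(n,k,2\delta)\ge cq^{t(n-h+1)-sh}.$$
Together with $A_R(n,k,2\delta)\ge1$, this settles the case $n=2h-1$.

If $n\ge2h$, take also the code for $m=n-h$, and choose a submodule of length $k$ in each $\row(I_h\mid X)$. In the same way we get $A_R(n,k,2\delta)\ge cq^{t(n-h)}$. The larger of the two exponents is $E$.
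\end{proof}

\subsection{Skew polynomials in prime characteristic}

The following construction uses the degree argument behind Gabidulin codes \cite{Gab} and linearized Reed--Solomon codes \cite{MP1}. Its closest relatives are the linearized multiplicity codes of Mart\'inez-Pe\~nas \cite{MP2}, which are optimal for the ordered rank weight. For $X=\sum_iz^iX_i$ that weight is $\sum_{j<e}\rk(X_0\mid\ldots\mid X_j)$. It is at least $\lambda(\row X)$ and can be larger, so optimality for it does not imply the property that we need.

\begin{theorem}\label{skew}
Let $m\ge h$ and $1\le t\le eh$. If $p\in(\pi^t)$, then $R^{h\times m}$ contains an optimal $t$-code.
\end{theorem}

\begin{proof}
Assume first that $R=\F_q[z]/(z^e)$. Let $F=\F_{q^m}$ and $S=F[z]/(z^e)$, a free $R$-module of rank $m$. Let $\sigma$ raise coefficients to the $q$-th power. Choose $\beta\in F$ of nonzero trace over $\F_q$, and define
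$$\varphi:S\to S,\qquad\varphi(y)=(1+\beta z)\,\sigma(y).$$
The map $\varphi$ is $R$-linear, and $\varphi(ay)=a^q\varphi(y)$ for $a\in F$. So the skew polynomial ring $F[x;\sigma]$ acts $R$-linearly on $S$, with $x$ acting as $\varphi$. By the choice of $\beta$, the map $\varphi^m$ is multiplication by $\prod_{i<m}(1+\beta^{q^i}z)=1+uz$, with $u$ invertible.

We claim that $\lambda(\ker f)\le\deg f$ for every nonzero $f\in F[x;\sigma]$, and argue by induction on the degree. If $\ker f\neq0$, then it contains an element $v=az^{e-1}$ with $a\in F^*$. We have $\varphi(v)=cv$ with $c=a^{q-1}$. Divide on the right to get $f=g\cdot(x-c)+r$ with $r\in F$. Applying this to $v$ gives $r=0$.

Suppose now that $\varphi(y)=cy$. Then $\varphi^m(y)=c^{1+q+\ldots+q^{m-1}}y=y$, hence $zy=0$. Thus $y=bz^{e-1}$ with $b^q=cb$, that is, $y\in\F_qv$. So $\ker(x-c)$ has length $1$, and $\lambda(\ker f)\le\lambda(\ker g)+1\le\deg f$. This proves the claim.

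Restrict the $q^{mt}$ skew polynomials of degree less than $t$ to a free submodule of $S$ of rank $h$. By the claim, the resulting matrices are distinct and form a $t$-code.

In general, let $e'=\min\{e,t\}$. The ring $R'=R/(\pi^{e'})$ has characteristic $p$, and $t\le e'h$. Take an optimal $t$-code over $R'$ and lift its elements to $R$ arbitrarily. Every submodule of $R^h$ of length $t$ lies in $R^h[\pi^{e'}]\cong R'^h$, on which a matrix acts through its reduction modulo $\pi^{e'}$. So the lifts form a $t$-code.
\end{proof}

\subsection{A cyclic construction over any chain ring}

In general the $\pi$-adic digits of a matrix interact through carries. We take codewords of a code over $\F_q$ and interleave them diagonally around a cycle, a familiar device in coding theory. The carries that affect one codeword then come only from the preceding ones. For each submodule $T$ we reserve a stretch of the cycle on which $T$ sees no carries at all, and from which it can start decoding.

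Fix a section $\iota:\F_q\to R$ of the reduction map, and apply it to matrices entrywise. For $P\in\GL_h(R)$ and $U=(U_0,\ldots,U_{e-1})$ with $U_a\in\F_q^{h\times b}$, let
$$\Phi_P(U)=P^{-1}\sum_{a=0}^{e-1}\pi^a\,\iota(\overline PU_a)\in R^{h\times b}.$$
For every submodule $T\subseteq R^h$ fix a presentation (\ref{smith}). Let $P_T$ be the matrix with rows $w_1,\ldots,w_h$, and let
$$V_a=\langle\overline w_i : t_i>a\rangle\subseteq\F_q^h\qquad\mbox{for } 0\le a<e.$$
Notice that $\sum_a\dim V_a=\lambda(T)$.

\begin{lemma}\label{digits}
Assume that $T\subseteq\ker(\Phi_P(U)-\Phi_P(U'))$, and let $0\le a<e$. Then $V_a\subseteq\ker(U_a-U_a')$ in each of the following cases:
\begin{enumerate}[label={\arabic*)}]
\item $U_{a'}=U'_{a'}$ for all $a'<a$,
\item $P=P_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_i>a$. By assumption, $w_i\Phi_P(U)\equiv w_i\Phi_P(U')\bmod\pi^{a+1}$. In the first case $\Phi_P(U)-\Phi_P(U')=\pi^aZ$ with $\overline Z=U_a-U_a'$, hence $\overline w_i(U_a-U_a')=0$. In the second case $w_i\Phi_P(U)=\sum_{j}\pi^j\iota(\overline w_iU_j)$, and similarly for $U'$. Uniqueness of $\pi$-adic expansions gives $\overline w_iU_a=\overline w_iU_a'$.
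\end{proof}

\begin{theorem}\label{cyclic}
Let $R$ be any finite chain ring and $1\le t\le eh$. Then $R^{h\times m}$ contains an optimal $t$-code for every $m\ge7e^2hq^{ht}$.
\end{theorem}

\begin{proof}
Let $L_0=2eq^{ht}$. We first treat $m=bL$, where $b\ge eh$ and $L\ge L_0$. By Theorem~\ref{skew} over the field $\F_q$, there is an optimal $t$-code $\mG\subseteq\F_q^{eh\times b}$. Split each $G\in\mG$ into $e$ blocks $G^0,\ldots,G^{e-1}$ of $h$ rows.

By Lemma~\ref{lemcount} we can choose matrices $P_j\in\GL_h(R)$, $j\in\Z_L$, with the following property: for each $T\subseteq R^h$ of length $t$, we have $P_j=P_T$ for $2e$ consecutive values of $j$. Encode $(G_j)_{j\in\Z_L}\in\mG^L$ as the matrix
$$X=(X_0\mid\ldots\mid X_{L-1}),\qquad X_j=\Phi_{P_j}(G_j^0,G_{j+1}^1,\ldots,G_{j+e-1}^{e-1}).$$
Thus $G_j^a$ is the digit of index $a$ of $X_{j-a}$. The lower digits of $X_{j-a}$ are blocks of $G_{j-a},\ldots,G_{j-1}$.

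Let $X$ and $X'$ encode $(G_j)$ and $(G_j')$, and assume that $\ker(X-X')$ contains a submodule $T$ of length $t$. We show that $G_j=G_j'$ for all $j$. For a given $j$, it suffices to prove that
\begin{equation}\label{view}
V_a\subseteq\ker(G_j^a-G_j'^a)\qquad\mbox{for } 0\le a<e.
\end{equation}
Indeed, (\ref{view}) places the $t$-dimensional space $V_0\times\ldots\times V_{e-1}$ in $\ker(G_j-G_j')$, and $\mG$ is a $t$-code.

Let $P_j=P_T$ for $j_0\le j<j_0+2e$. Part 2) of Lemma~\ref{digits}, applied to the blocks $X_{j-a}$, gives (\ref{view}) for $j_0+e\le j<j_0+2e$. Next, if $G_i=G_i'$ for $j-e<i<j$, then part 1) gives (\ref{view}) for $j$. Going once around the cycle, we obtain $G_j=G_j'$ for all $j$. So the encoding is injective, and its image is a $t$-code of cardinality $q^{btL}=q^{mt}$.

If $\mA_1$ and $\mA_2$ are optimal $t$-codes with $m_1$ and $m_2$ columns, then $\{(X\mid Y) : X\in\mA_1,\ Y\in\mA_2\}$ is an optimal $t$-code with $m_1+m_2$ columns. Let $b=eh$. Every integer $m\ge(2b+1)L_0+b(b-1)$ is of the form $bL+(b+1)L'$ with $L,L'\ge L_0$. This threshold is at most $7e^2hq^{ht}$.
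\end{proof}

\subsection{Division algebras and quotients of rings of integers}

Codes obtained by reducing small elements of a maximal order were introduced by Maire and Oggier \cite{MO}. We apply their idea modulo a prime power.

\begin{theorem}\label{order}
Let $K$ be a number field and $m\ge1$. There is a constant $c=c(K,m)>0$ with the following property. For every nonzero prime $\pp$ of $\OO_K$ and all $e\ge1$, $h\le m$ and $1\le t\le eh$, there is a $t$-code in $(\OO_K/\pp^e)^{h\times m}$ of cardinality at least $cq^{mt}$.
\end{theorem}

\begin{proof}
For $m>1$ and any two finite primes of $K$, there is a central division algebra of degree $m$ over $K$ which is ramified at exactly these primes \cite[Section 32]{Rei}. Fix two such algebras for disjoint pairs of primes (for $m=1$, take $K$), and fix a maximal order with a $\Z$-basis in each. At least one of the algebras is split at $\pp$. Its order $\Lambda$ satisfies $\Lambda/\pp^e\Lambda\cong R^{m\times m}$, where $R=\OO_K/\pp^e$.

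Let $0\neq x\in\Lambda$ have coordinates $x_1,\ldots,x_d$. Right multiplication by $x$ is injective, and its determinant is a form of degree $d$ in the $x_i$. Hence $|\Lambda/\Lambda x|\le C\max_i|x_i|^d$, where $C\ge1$ depends only on the two fixed bases. Let $X\in R^{m\times m}$ be the image of $x$. Then $R^{m\times m}/R^{m\times m}X\cong(R^m/\row X)^m$ is a quotient of $\Lambda/\Lambda x$, and $|R^m/\row X|=|\ker X|$. Therefore
$$q^{m\lambda(\ker X)}\le C\max_i|x_i|^d.$$
Let $B=\lceil(q^{mt}/C)^{1/d}\rceil$, so that $C(B-1)^d<q^{mt}$. The images of the $B^d\ge q^{mt}/C$ elements with coordinates in $\{0,\ldots,B-1\}$ have pairwise differences with kernel of length less than $t$. Keeping only the first $h$ rows replaces each kernel by a submodule of it. Since $t\le eh$, the truncated matrices are distinct.
\end{proof}

\subsection{The size of optimal submodule codes}

\begin{theorem}\label{main}
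Let $R$ be a finite chain ring of length $e$ with residue field $\F_q$. Let $1\le\delta\le k\le ne/2$, and define $t,h,E$ by (\ref{par}) and (\ref{defE}). Then
$$q^{E-ht}\le A_R(n,k,2\delta)\le(1+\gamma/q)\,q^E,$$
where $\gamma$ is an absolute constant. Moreover:
\begin{enumerate}[label={\arabic*)}]
\item $A_R(n,k,2\delta)\ge q^E$ if $p\in(\pi^t)$, in particular if $R$ has prime characteristic or $\delta=k$.
\item $A_R(n,k,2\delta)\ge q^E$ if $n\ge8e^2hq^{ht}$.
\item $A_R(n,k,2\delta)\ge cq^E$ if $R=\OO_K/\pp^e$, where $c>0$ depends only on $K$ and $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{upper}. Parts 1), 2) and 3) follow from Proposition~\ref{lift}, combined with Theorems~\ref{skew}, \ref{cyclic} and \ref{order} respectively.

For the general lower bound, notice that by Lemma~\ref{lemcount} at most $q^{ht}q^{m(eh-t)}$ matrices in $R^{h\times m}$ have kernel of length at least $t$. A greedy choice therefore yields a $t$-code of cardinality at least $q^{mt-ht}$, and Proposition~\ref{lift} applies with $c=q^{-ht}$.
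\end{proof}

\begin{remark}
Theorem~\ref{main} does not settle every case. Let $n$ be fixed, let $q\to\infty$, and assume $p\notin(\pi^t)$. For rings such as $\Z_{p^e}$ we obtain the order of magnitude of $A_R(n,k,2\delta)$, but not the leading constant. For Galois rings whose degree tends to infinity, we do not determine the exponent.
\end{remark}

\section{An obstruction over $\Z_4$}\label{secZ4}

If Theorem~\ref{skew} held without a hypothesis on the ring, the cases just mentioned would follow. We now show that it does not. In particular, the existence of optimal $t$-codes is not determined by $q$ and $e$, since the codes excluded below exist over $\F_2[z]/(z^2)$.

A \textbf{net} of order $N$ is a set of $N^2$ points together with some partitions into $N$ lines of $N$ points, such that lines from different partitions meet in exactly one point. By a theorem of Shrikhande and Bruck \cite{Shr,Bru}, a net of order $N>4$ with $N-1$ partitions can be completed to an affine plane by adding two more partitions.

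\begin{theorem}\label{Z4}
Let $m\ge5$ be odd. There is no optimal $2$-code in $\Z_4^{m\times m}$.
\end{theorem}

\begin{proof}
Let $N=2^m$, and suppose that $\mA$ is a $2$-code with $N^2$ elements. Let $w,w'\in\F_2^m$ be distinct and nonzero. Twice their lifts generate a submodule of $\Z_4^m$ of length $2$. Hence $X\mapsto(w\overline X,w'\overline X)$ is a bijection from $\mA$ to $\F_2^m\times\F_2^m$. So the fibers of the $N-1$ maps $X\mapsto w\overline X$ form a net, in which two distinct points $X,Y$ are collinear if and only if $X-Y$ is singular.

Complete the net to an affine plane, and use the two new partitions to label the elements of $\mA$ by pairs $(a,b)\in\{1,\ldots,N\}^2$. Call two elements adjacent if their labels agree in exactly one coordinate. Then $X-Y$ is invertible if and only if $X$ and $Y$ are adjacent. If $X\neq Y$ are not adjacent, then $\ker(X-Y)$ has length $1$, and the Smith normal form gives $\det(X-Y)=2$.

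Let $\Delta=(\det(X-Y))_{X,Y\in\mA}$. Since $m$ is odd, $\Delta$ is skew-symmetric. Let $J$ be the all-one matrix, and let $J_i$ be the $0/1$ matrix which records whether two labels agree in coordinate $i$. By the above,
$$\Delta=2J+J_1+J_2+2B,$$
where $B$ is a $0/1$ matrix supported on adjacent pairs, and $B_{XY}+B_{YX}=1$ for each such pair. We bound the rank of $B$ over $\F_2$ in two ways.

The expansion of $\det(X-Y)$ in complementary minors of $X$ and $Y$ has $\sum_j\binom mj^2=\binom{2m}m$ terms. Hence the rows of $\Delta$ lie in a module with that many generators. The rows of $J$, $J_1$ and $J_2$ lie in the span of the indicator vectors of the $2N$ new lines. A submodule of a $\Z_4$-module with $g$ generators needs at most $g$ generators, and $\row(2B)\cong\F_2^{\rk B}$. As $m\ge5$, we get
\begin{equation}\label{rkup}
\rk B\le\binom{2m}m+2N\le\frac{N^2}4+2N.
\end{equation}

Now work over the field of rational functions $\F_2(x_1,\ldots,x_N)$. Let $D$ be the diagonal matrix with entry $x_b$ in position $(a,b)$, and let $H=BD+DB$. The entry of $H$ in row $(a,b)$ and column $(a',b')$ is the corresponding entry of $B$ multiplied by $x_b+x_{b'}$. It vanishes if $a\neq a'$, so $H$ is block diagonal with blocks $H_1,\ldots,H_N$ of size $N$. Suppose that $vH_a=0$ and $\sum_bv_b=0$. Then
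$$0=vH_av^{\mathsf T}=\sum_{b<b'}(x_b+x_{b'})v_bv_{b'}=\sum_bx_bv_b\sum_{b'\neq b}v_{b'}=\sum_bx_bv_b^2.$$
After clearing denominators, every monomial of $x_bv_b^2$ has odd degree in $x_b$ and even degree in the other variables. So no cancellation occurs, and $v=0$. Hence $\rk H_a\ge N-1$ for all $a$, and
$$2\rk B\ge\rk H\ge N(N-1).$$
Together with (\ref{rkup}) this gives $N\le10$, a contradiction.
\end{proof}

\section{Codes over products of rings}\label{secprod}

Let now $R$ be any finite PIR, that is, a product of finite chain rings. We extend to $R$ the approach used by Blackburn and Etzion \cite{BE} for subspace codes with $n\to\infty$. Since codewords of the same length need not be isomorphic, the answer is the value of a linear program, which does not depend on $n$.

\begin{notation}
Let $q$ be the largest cardinality of a residue field of $R$. Let $\mS_\ell$ be the finite set of isomorphism classes of $R$-modules of length $\ell$ and cardinality $q^\ell$. Define
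$$\rho_R(k,t)=\max\Big\{\sum_{M\in\mS_k}x_M\ :\ x_M\ge0,\ \ \sum_{M\in\mS_k}x_M\inj(T,M)\le1\mbox{ for all }T\in\mS_t\Big\}.$$
\end{notation}

We use the following theorem of Kahn \cite{Kahn}. For all $r$ and $\varepsilon>0$ there is an $\eta>0$ with this property. Consider a hypergraph whose edges have at most $r$ vertices and carry non-negative weights, of total $W$. If the edges through any vertex have total weight at most $1$, and those through any two distinct vertices have total weight at most $\eta$, then there is a matching with at least $(1-\varepsilon)W$ edges.

\begin{theorem}\label{pir}
For every finite PIR $R$ and all $1\le\delta\le k$,
$$\lim_{n\to\infty}\frac{A_R(n,k,2\delta)}{q^{nt}}=\rho_R(k,t).$$
\end{theorem}

\begin{proof}
For a fixed finite module $U$ we have $|\Hom(U,R^n)|=|U|^n$. Non-injective homomorphisms factor through proper quotients of $U$, hence $\inj(U,R^n)=(1-o(1))|U|^n$.

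Let $\mC\subseteq R^n$ be a code with the given parameters. A codeword which is not in $\mS_k$ has a nonzero component over a factor of $R$ with a smaller residue field. So it contains a submodule of length $t$ and cardinality less than $q^t$. There are only $o(q^{nt})$ such submodules of $R^n$, and each lies in at most one codeword. For $M\in\mS_k$, let $x_Mq^{nt}$ be the number of codewords isomorphic to $M$. Inequality (\ref{pack}) holds for all $T\in\mS_t$, and it shows that $(x_M)$ is feasible. Thus $|\mC|\le(\rho_R(k,t)+o(1))q^{nt}$.

Conversely, let $(x_M)$ be an optimal solution, let $\varepsilon>0$, and let $n$ be large. For each $M\in\mS_k$, distribute the weight $(1-\varepsilon)x_Mq^{nt}$ uniformly over the submodules of $R^n$ isomorphic to $M$. By the Smith normal form in each factor, $\GL_n(R)$ is transitive on the submodules in a given isomorphism class. By double counting, the total weight of the submodules containing a given $U\subseteq R^n$ is therefore
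\begin{equation}\label{weight}
(1-\varepsilon)\,\frac{q^{nt}}{\inj(U,R^n)}\sum_{M\in\mS_k}x_M\inj(U,M).
\end{equation}
Form a hypergraph whose vertices are the submodules of $R^n$ that belong to $\mS_t$. Each weighted submodule gives an edge, which consists of its submodules of length $t$. We merge equal edges and add their weights. The size of the edges is bounded independently of $n$.

If $U$ is a vertex, then (\ref{weight}) is at most $1$ for large $n$. If $U$ is the sum of two distinct vertices, then $|U|\ge q^{t+1}$ and (\ref{weight}) is $O(q^{-n})$. Kahn's theorem gives a matching with at least $(1-\varepsilon)^2\rho_R(k,t)q^{nt}$ edges. Choose one submodule for each of these edges. No two of them share a submodule of length $t$, so they form a code of minimum distance at least $2\delta$.
\end{proof}

\begin{example}
Let $p\equiv1\bmod4$ be a prime, so that $R=\Z_p[i]\cong\F_p\times\F_p$, and let $\delta=k=2h-1$. The modules in $\mS_k$ correspond to pairs of dimensions $(u,k-u)$. The linear program has the two constraints $\sum_ux_u(p^u-1)\le1$ and $\sum_ux_u(p^{k-u}-1)\le1$. Adding them gives $\sum_ux_u\le2/(p^h+p^{h-1}-2)$, with equality for $x_h=x_{h-1}=1/(p^h+p^{h-1}-2)$. Hence
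$$A_R(n,k,2k)\sim\frac{2p^n}{p^h+p^{h-1}-2}\qquad\mbox{as } n\to\infty.$$
So the upper bound given in \cite[Section 4]{GR} for these parameters is asymptotically exact. The codes of \cite[Section 5.2]{GR} have cardinality asymptotic to $p^n/(p^h-1)$, which for large $p$ is about half of the optimum.
\end{example}

\end{document}
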